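\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem \ref{th:gap}}
\newtheorem*{theoremB}{Theorem \ref{th:examples}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\rrm}{1/\sqrt2}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[The optimal gap for biharmonic submanifolds]{The optimal gap for biharmonic submanifolds with parallel mean curvature in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact proper biharmonic submanifolds $M^m\subset\s^n$ with parallel mean curvature vector field $H$, in arbitrary codimension. We prove that they are standard whenever $|H|\ge 1-4/m$, which classifies them completely for $m\le4$. The constant $4$ is optimal, as is shown by explicit examples of codimension two in every dimension $m\ge10$.
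\end{abstract}

\maketitle

\section{Introduction}

A map $\varphi$ between Riemannian manifolds, with tension field $\tau(\varphi)$, is \emph{biharmonic} if it is stationary for the functional
$$
E_2(\varphi)=\frac12\int|\tau(\varphi)|^2 .
$$
A submanifold is biharmonic if its immersion is, and it is \emph{proper biharmonic} if in addition it is not minimal.

In the unit sphere $\s^n$ there are two basic sources of such submanifolds \cite{CMO}. One consists of the minimal submanifolds of $\s^{n-1}(\rrm)$. The other consists of the products
$$
M_1^{k}\times M_2^{m-k}\subset\s^{n_1}(\rrm)\times\s^{n_2}(\rrm)\subset\s^n,\qquad 0<k<m/2,
$$
of two minimal submanifolds. We call a submanifold \emph{standard} if it is locally of one of these two types. Standard submanifolds have parallel mean curvature vector field $H$; briefly, they are \emph{PMC}. For any PMC submanifold $M^m$ we put
\begin{equation}\label{eq:k}
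k=\frac m2\,(1-|H|).
\end{equation}
This number is $0$ for the first type and is the dimension of the smaller factor for the second. Thus the standard examples leave the gaps $0<k<1$, $1<k<2$, and so on.

Balmu\c s, Montaldo and Oniciuc conjectured that all proper biharmonic hypersurfaces of spheres are standard \cite{BMO1}, and proved this for compact hypersurfaces of $\s^4$ \cite{BMO2}. A hypersurface of constant mean curvature is PMC, so the PMC condition is the natural setting for the same question in higher codimension. For proper biharmonic submanifolds of spheres the following is known:
\begin{itemize}
\item PMC surfaces are standard \cite{BMO1};
\item PMC submanifolds with $k\le1$ are standard, and so are those whose Weingarten operator $A_H$ is parallel \cite{BO};
\item a further interval of values above $k=1$ is excluded for complete hypersurfaces of constant mean curvature \cite{Nis}, and for a class of PMC submanifolds \cite{AN};
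\item isoparametric hypersurfaces are standard \cite{IIU}, while examples of higher codimension occur among the orbits of isotropy representations \cite{Ohno}.
\end{itemize}
In space forms of non-positive curvature there are no proper biharmonic hypersurfaces \cite{FHY1}, and no proper biharmonic submanifolds with $H/|H|$ parallel \cite{FHY2}.

We determine exactly which of the gaps are empty for compact PMC submanifolds of all dimensions and codimensions: the first two are, and no other is.

\begin{theoremA}
A compact proper biharmonic PMC submanifold $M^m$ of $\s^n$ with $|H|\ge1-4/m$, that is, with $k\le2$, is standard.
\end{theoremA}

Since $k<m/2$, this classifies all compact proper biharmonic PMC submanifolds of dimension at most four, in spheres of any dimension. No curvature assumption is made, and the normal bundle need not be flat.

\begin{theoremB}
For all integers $r\ge2$ and $m\ge3r+4$ there is a compact embedded proper biharmonic PMC submanifold $M^m$ of a sphere, with
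$$
r<k<r+1,\qquad (m-2k)(k-r)=k .
$$
It is not standard. Its codimension is two if $r=2$ and three if $r>2$.
\end{theoremB}

For $r=2$ these submanifolds have
\begin{equation}\label{eq:Hm}
|H|=\frac{m-3+\sqrt{(m-1)(m-9)}}{2m},\qquad m\ge10,
\end{equation}
and $k\to2$ as $m\to\infty$. Hence the constant $4$ in the first theorem cannot be increased, even in codimension two. We also show that every isoparametric family with at least three principal curvatures produces non-standard examples of codimension two (Theorem~\ref{th:families}).

The proof of the first theorem uses the maximum principle twice, at opposite ends of the spectrum of $A=A_H/|H|$. The first application gives $A\le I$ (Proposition~\ref{prop:bound}). If $M$ is not standard and $k\le2$, it follows that exactly one eigenvalue of $A$ is less than $-1$. We then go to a point where this eigenvalue is \emph{largest}. There $\nabla A$ must have large components involving the corresponding eigenvector. The Codazzi equation counts each of them three times in $|\nabla A|^2$, and the total is more than the Simons formula allows. Working at an extremum of a function of the principal curvatures is a classical device in Chern's problem \cite{PT}. Here only first derivatives of $A$ have to be estimated, and this is why the other normal directions do not interfere.

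We do not settle the conjecture of \cite{BMO1} for hypersurfaces of arbitrary dimension, nor the problem on surfaces in $\s^4$ posed in \cite{BMO2} (for the latter see \cite{AMOS}).

\section{Preliminaries}

All manifolds are connected and without boundary. We write $\Delta=\trace\nabla^2$, which is opposite to the sign used in \cite{BMO2}. For an isometric immersion $\varphi:M^m\to\s^n\subset\R^{n+1}$, let $B$ be the second fundamental form in $\s^n$, let $A_\eta$ be the Weingarten operators, and let $\nabla^\perp$ be the normal connection.

\begin{theorem}[\cite{Chen,Oni}]
The immersion $\varphi$ is biharmonic if and only if
\begin{equation}\label{eq:bih}
\left\{
\begin{array}{l}
\Delta^\perp H-\trace B(\cdot,A_H\cdot)+mH=0,\\[4pt]
4\trace A_{\nabla^\perp_{(\cdot)}H}(\cdot)+m\grad|H|^2=0 .
\end{array}
\right.
\end{equation}
\end{theorem}

Suppose that $M$ is PMC and $H\ne0$, and put
$$
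\xi=\frac H{|H|},\qquad A=A_\xi,\qquad h=\trace A=m|H|=m-2k>0 .
$$
Then \eqref{eq:bih} reduces to
\begin{equation}\label{eq:pmc}
\trace B(\cdot,A\cdot)=m\xi .
\end{equation}
Equivalently, $|A|^2=m$ and $\langle A,A_\eta\rangle=0$ for every normal vector $\eta\perp\xi$.

Because $\xi$ is parallel, the Codazzi equation says that $\nabla A$ is totally symmetric, and the Ricci equation says that $A$ commutes with every $A_\eta$. In particular $A$ is divergence free. Viewing $\varphi$ and $\xi$ as maps into $\R^{n+1}$, we have $d\xi=-d\varphi\circ A$ and
\begin{equation}\label{eq:lap}
\Delta\varphi=-m\varphi+h\xi,\qquad
\Delta\xi=h\varphi-\trace B(\cdot,A\cdot).
\end{equation}
Set
\begin{equation}\label{eq:uv}
u=\frac{\varphi+\xi}{\sqrt2},\qquad v=\frac{\varphi-\xi}{\sqrt2}.
\end{equation}
By \eqref{eq:lap}, condition \eqref{eq:pmc} is equivalent to
\begin{equation}\label{eq:eigen}
\Delta u=-2k\,u,\qquad \Delta v=-2(m-k)\,v .
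\end{equation}
This is the finite type decomposition of \cite{BMO1}. For a standard submanifold, $A^2=I$.

\subsection{Isoparametric hypersurfaces}

We need the following facts, due to Cartan \cite{Car} and M\"unzner \cite{Mun}. A compact isoparametric hypersurface $C^d\subset\s^{d+1}$ with $\ell\ge3$ distinct principal curvatures belongs to a parallel family $C_\theta$, $0<\theta<\pi/\ell$. The principal curvatures of $C_\theta$ are $\cot(\theta+\alpha\pi/\ell)$, $0\le\alpha<\ell$. Their multiplicities alternate between two numbers $m_1$ and $m_2$, which are equal if $\ell$ is odd, and $d=\ell(m_1+m_2)/2$.

Let $t$ and $s$ be the trace and the squared norm of the shape operator of $C_\theta$. Summing the cotangents, and using $s+d=-dt/d\theta$, one finds
\begin{equation}\label{eq:ts}
t=\frac\ell2\Big(m_1\cot\frac{\ell\theta}2-m_2\tan\frac{\ell\theta}2\Big),\qquad
s+d=\frac{\ell^2}4\Big(\frac{m_1}{\sin^2\frac{\ell\theta}2}+\frac{m_2}{\cos^2\frac{\ell\theta}2}\Big).
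\end{equation}
Consequently $s>d$ for all $\theta$, and $s\to\infty$ as $\theta\to0$. The family has exactly one minimal member, for which $s=(\ell-1)d$.

For Cartan's family in $\s^4$ we have $d=\ell=3$. In this case $t=3\cot3\theta$ takes every real value, and
\begin{equation}\label{eq:cartan}
s=t^2+6 .
\end{equation}

\section{Biharmonic PMC submanifolds with large mean curvature}

Let $M^m\subset\s^n$ be proper biharmonic and PMC. It is convenient to replace $A$ by
$$
P=\tfrac12(I-A).
$$
The relations $\trace A=m-2k$ and $|A|^2=m$ become
\begin{equation}\label{eq:traces}
\trace P=\trace P^2=k .
\end{equation}
We denote by $p_1\ge\dots\ge p_m$ the eigenvalues of $P$, and by $T_{ijl}$ the components of the totally symmetric tensor $\nabla P$ in an orthonormal eigenbasis $e_1,\dots,e_m$. An important role is played by the smooth function
\begin{equation}\label{eq:E}
E=\trace P^3-k=\sum_ip_i^2(p_i-1)=\sum_ip_i(p_i-1)^2 .
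\end{equation}

We begin with the Simons formula for $A$ (compare \cite{BO}).

\begin{lemma}\label{lem:simons}
In any orthonormal eigenbasis of $P$,
\begin{equation}\label{eq:simons}
(\Delta P)_{ii}=2h\,p_i(1-p_i),\qquad |\nabla P|^2=2hE .
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda_i=1-2p_i$ be the eigenvalues of $A$. Since $A$ is a Codazzi tensor of constant trace, the Ricci identity gives
$$
(\Delta A)_{ii}=\sum_j(\lambda_i-\lambda_j)K_{ij},
$$
where $K_{ij}$ is the sectional curvature of $e_i\wedge e_j$. Let $A^\alpha$ be the Weingarten operators of an orthonormal normal basis whose first vector is $\xi$. For $i\ne j$ the Gauss equation reads
$$
K_{ij}=1+\sum_\alpha\big(A^\alpha_{ii}A^\alpha_{jj}-(A^\alpha_{ij})^2\big).
$$
Each $A^\alpha$ commutes with $A$, so $(\lambda_i-\lambda_j)A^\alpha_{ij}=0$. Therefore
$$
(\Delta A)_{ii}=m\lambda_i-h+\sum_\alpha A^\alpha_{ii}\big(\lambda_i\trace A^\alpha-\langle A,A^\alpha\rangle\big).
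$$
For $\alpha>1$ both $\trace A^\alpha$ and $\langle A,A^\alpha\rangle$ vanish, while the term $\alpha=1$ equals $\lambda_i(h\lambda_i-m)$. Hence $(\Delta A)_{ii}=h(\lambda_i^2-1)$, which is the first identity. The second follows from
$$
0=\tfrac12\Delta|P|^2=|\nabla P|^2+\sum_ip_i(\Delta P)_{ii}. \qedhere
$$
\end{proof}

The first consequence holds for every value of the mean curvature. It is sharp, since $1$ is an eigenvalue of $A$ in all the standard examples.

\begin{proposition}\label{prop:bound}
If $M$ is compact, then $P\ge0$. Equivalently, $A_H\le|H|\,I$.
\end{proposition}

\begin{proof}
Let $q$ be a minimum point of $p_m$. Extend the eigenvector $e_m$ at $q$ to a local unit vector field $e$ by parallel transport along the geodesics issuing from $q$. The smooth function $\langle Pe,e\rangle\ge p_m$ has a local minimum at $q$, and its Laplacian at $q$ is $(\Delta P)_{mm}$. By \eqref{eq:simons}, $p_m(q)(1-p_m(q))\ge0$. Thus $p_m(q)\ge0$.
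\end{proof}

The function $E$ detects the standard submanifolds.

\begin{lemma}\label{lem:dichotomy}
If $P\ge0$ on $M$, then either $E>0$ everywhere or $M$ is standard.
\end{lemma}

\begin{proof}
By \eqref{eq:traces} we have $0\le p_i\le\sqrt k$ and $\sum_ip_iT_{iil}=0$. Hence
$$
e_l(E)=3\sum_ip_i^2T_{iil}=3\sum_ip_i(p_i-1)T_{iil}.
$$
The Cauchy--Schwarz inequality, \eqref{eq:E} and \eqref{eq:simons} give
$$
|\grad E|^2\le9\,|\nabla P|^2\sum_ip_i^2(p_i-1)^2\le18\,h\sqrt k\,E^2 .
$$
By Gronwall's inequality along curves, if the non-negative function $E$ has a zero, then it vanishes identically.

Suppose that $E\equiv0$. Then every $p_i$ is $0$ or $1$, and $\nabla P=0$. So $P$ is a parallel projection of rank $k$, and $M$ is locally a Riemannian product $U_1\times U_2$ with $TU_1=\operatorname{im}P$ and $TU_2=\ker P$. The maps \eqref{eq:uv} satisfy
$$
du=\sqrt2\,d\varphi\circ P,\qquad dv=\sqrt2\,d\varphi\circ(I-P).
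$$
Thus $u$ depends only on $U_1$ and $v$ only on $U_2$. Since $\langle u,v\rangle=0$, their values span orthogonal subspaces of $\R^{n+1}$. The maps $u/\sqrt2$ and $v/\sqrt2$ are isometric immersions of $U_1$ and $U_2$ into spheres of radius $\rrm$. They are minimal by \eqref{eq:eigen} and Takahashi's theorem \cite{Tak}, and their sum is $\varphi$. When $k=0$ the map $u$ is constant, and $M$ is minimal in a hypersphere of radius $\rrm$.
\end{proof}

The hypothesis $k\le2$ enters only through the next algebraic lemma.

\begin{lemma}\label{lem:algebra}
Let $p_1\ge\dots\ge p_m\ge0$ satisfy $\sum p_i=\sum p_i^2=k\le2$, and suppose that $E=\sum p_i^2(p_i-1)>0$. Put
$$
W=p_1(p_1-1),\qquad \sigma=p_2+\dots+p_m .
$$
Then $p_1>1>\sigma$. Moreover, every symmetric matrix $(S_{jl})_{2\le j,l\le m}$ with $\sum_jp_jS_{jj}=0$ satisfies
\begin{equation}\label{eq:algebra}
\sum_{j,l\ge2}\frac{S_{jl}^2}{p_1-p_j}\le\frac WE\Big(1+\frac\sigma2\Big)\sum_{j,l\ge2}S_{jl}^2 .
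\end{equation}
\end{lemma}

\begin{proof}
Since $E>0$, we have $p_1=1+\varepsilon$ with $\varepsilon>0$. Then $\sigma=k-p_1\le1-\varepsilon$.

We first show that
\begin{equation}\label{eq:step1}
\frac1{p_1-p_j}\le\frac WE\,(1+p_j),\qquad j\ge2 .
\end{equation}
Write $y=p_j$, so that $0\le y\le1-\varepsilon$. We claim that
\begin{equation}\label{eq:claim}
W(y-\varepsilon)\le y(1-y).
\end{equation}
This is clear if $y\le\varepsilon$. Otherwise
$$
W(y-\varepsilon)=\varepsilon(1+\varepsilon)(y-\varepsilon)
=\varepsilon\big(y-\varepsilon(1-y+\varepsilon)\big)\le\varepsilon y\le y(1-y).
$$
Now $E=p_1W-\sum_{i\ge2}p_i^2(1-p_i)$, and all the terms of the last sum are non-negative. Keeping only the term $i=j$ and using \eqref{eq:claim}, we obtain
$$
E\le p_1W-y^2(1-y)\le W\big(p_1-y(y-\varepsilon)\big)=W(1+y)(p_1-y).
$$
This is \eqref{eq:step1}.

It remains to prove that
\begin{equation}\label{eq:step2}
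\sum_{j,l\ge2}p_jS_{jl}^2\le\frac\sigma2\sum_{j,l\ge2}S_{jl}^2 .
\end{equation}
For the off-diagonal entries this follows from the symmetry of $S$ and from $p_j+p_l\le\sigma$. For the diagonal entries, put $\alpha=\max S_{jj}$ and $\beta=\min S_{jj}$. Expanding
$$
\sum_{j\ge2}p_j(\alpha-S_{jj})(S_{jj}-\beta)\ge0
$$
and using $\sum_jp_jS_{jj}=0$, we get $\sum_jp_jS_{jj}^2\le-\sigma\alpha\beta$. If $\alpha=\beta$, the right-hand side is non-positive. If $\alpha\ne\beta$, these two values are taken at different indices, and
$$
-\sigma\alpha\beta\le\frac\sigma2(\alpha^2+\beta^2)\le\frac\sigma2\sum_jS_{jj}^2 .
$$
So \eqref{eq:step2} holds. Together with \eqref{eq:step1} it gives \eqref{eq:algebra}.
\end{proof}

We are ready for the gap theorem.

\begin{theorem}\label{th:gap}
A compact proper biharmonic PMC submanifold $M^m$ of $\s^n$ with $|H|\ge1-4/m$, that is, with $k\le2$, is standard.
\end{theorem}

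\begin{proof}
Suppose that $M$ is not standard. By Proposition~\ref{prop:bound} and Lemma~\ref{lem:dichotomy}, $P\ge0$ and $E>0$ everywhere. By Lemma~\ref{lem:algebra}, $p_1>1>p_2$. Hence $p_1$ is a simple eigenvalue at every point, and it is a smooth function on $M$. Its derivatives are given by the usual perturbation formulas
$$
e_l(p_1)=T_{11l},\qquad
\Delta p_1=(\Delta P)_{11}+2\sum_{j\ge2}\sum_{l}\frac{T_{1jl}^2}{p_1-p_j}.
$$

We work at a point where $p_1$ attains its minimum. There $T_{11l}=0$ for all $l$, and $\Delta p_1\ge0$. Put $S_{jl}=T_{1jl}$ for $j,l\ge2$, and let $W$ and $\sigma$ be as in Lemma~\ref{lem:algebra}. Since $(\Delta P)_{11}=-2hW$ by \eqref{eq:simons}, we obtain
\begin{equation}\label{eq:min}
hW\le\sum_{j,l\ge2}\frac{S_{jl}^2}{p_1-p_j}.
\end{equation}
Differentiating $\trace P^2=k$ along $e_1$ and using $T_{111}=0$ gives
$$
\sum_{j\ge2}p_jS_{jj}=0,
$$
so Lemma~\ref{lem:algebra} applies to $S$. As $\nabla P$ is totally symmetric, the index $1$ can occupy any of its three slots. Therefore
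\begin{equation}\label{eq:three}
3\sum_{j,l\ge2}S_{jl}^2\le|\nabla P|^2=2hE .
\end{equation}
Combining \eqref{eq:min}, \eqref{eq:algebra} and \eqref{eq:three}, we find
$$
hW\le\frac WE\Big(1+\frac\sigma2\Big)\frac{2hE}3=\frac{2+\sigma}3\,hW .
$$
This is impossible, because $hW>0$ and $\sigma<1$.
\end{proof}

\begin{corollary}\label{cor:low}
Let $M^m$, $2\le m\le4$, be a compact proper biharmonic PMC submanifold of $\s^n$. Then either $M$ is minimal in a hypersphere $\s^{n-1}(\rrm)$, or $m\ge3$ and $M$ is locally the product of $\s^1(\rrm)$ and a minimal submanifold of $\s^{n-2}(\rrm)$.
\end{corollary}

\begin{proof}
We have $k<m/2\le2$. So $M$ is standard, with $k=0$, or with $k=1$ and $m\ge3$. A minimal curve in a sphere is an arc of a great circle.
\end{proof}

Proper biharmonic hypersurfaces of $\s^4$ and $\s^5$ have constant mean curvature \cite{BMO2,GLV}, so the corollary applies to the compact ones. For $\s^4$ this recovers the main theorem of \cite{BMO2} without using Chang's classification of hypersurfaces with constant mean and scalar curvature.

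In higher dimensions it is not necessary to assume that $|H|$ is constant.

\begin{corollary}\label{cor:pnmc}
Let $M^m$, $m\ge8$, be a compact biharmonic submanifold of $\s^n$ such that $H$ has no zeros and $H/|H|$ is parallel. If $|H|\ge1-4/m$ at one point, then $M$ is standard.
\end{corollary}

\begin{proof}
We use an estimate that goes back to J.-H.~Chen \cite{JHC}; see also \cite{BMO3,FHY1}. Put $f=|H|$ and $A=A_H/f$. From \eqref{eq:bih},
$$
\Delta f=(|A|^2-m)f,\qquad 2A(\grad f)+mf\grad f=0 .
$$
Where $\grad f\ne0$, the operator $A$ has the eigenvalue $-mf/2$. Its trace is $mf$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:chen}
|A|^2\ge\frac{m^2(m+8)}{4(m-1)}\,f^2 .
\end{equation}
Suppose that $f$ is not constant, and let $q$ be a boundary point of the set where $f$ is maximal. Then $q$ is a limit of points where $\grad f\neq0$, so \eqref{eq:chen} holds at $q$. Also $\Delta f(q)\le0$, that is, $|A|^2\le m$ at $q$. Hence
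$$
\max f^2\le\frac{4(m-1)}{m(m+8)}<\Big(1-\frac4m\Big)^2,
$$
where the last inequality holds for $m\ge8$. This contradicts the hypothesis. Thus $M$ is PMC, and Theorem~\ref{th:gap} applies.
\end{proof}

\section{Biharmonic PMC submanifolds beyond the gap}

Let $C^d\subset\s^{d+1}$ be a compact isoparametric hypersurface with $\ell\ge3$. Denote its position vector by $y$ and its unit normal by $\nu$, and let $t$, $s$ be as in \eqref{eq:ts}. Then
$$
\Delta\begin{pmatrix}y\\ \nu\end{pmatrix}=-G\begin{pmatrix}y\\ \nu\end{pmatrix},
\qquad G=\begin{pmatrix}d&-t\\-t&s\end{pmatrix}.
$$
We have $ds>t^2$ because $C$ is not umbilical, and we know that $s>d$. So $G$ has eigenvalues $0<\mu_1<\mu_2$.

Diagonalizing $G$ by a rotation gives two orthonormal vector fields $y_1,y_2$ along $C$. They are constant linear combinations of $y$ and $\nu$, and
$$
\Delta y_1=-\mu_1y_1,\qquad \Delta y_2=-\mu_2y_2,\qquad y=c_1y_1+c_2y_2,\qquad c_1^2+c_2^2=1 .
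$$
The entries of $G$ satisfy
\begin{equation}\label{eq:entries}
d=\mu_1c_1^2+\mu_2c_2^2,\qquad s=\mu_1c_2^2+\mu_2c_1^2,\qquad |t|=(\mu_2-\mu_1)|c_1c_2| .
\end{equation}

By \cite{IIU}, $C$ itself is never proper biharmonic. The next proposition shows how to correct this by adding round factors.

\begin{proposition}\label{prop:construction}
Suppose that $t\ne0$, and let $i\ge0$ and $j\ge1$ be integers. Put
$$
k=i+\mu_1c_1^2,\qquad k'=j+\mu_2c_2^2,
$$
and assume that
\begin{equation}\label{eq:balance}
\frac{k'}k=\frac{\mu_2}{\mu_1}.
\end{equation}
Define positive $a$, $b_2$ and non-negative $b_1$ by
$$
a^2=\frac{\mu_1}{2k}=\frac{\mu_2}{2k'},\qquad b_1^2=\frac i{2k},\qquad b_2^2=\frac j{2k'} .
$$
Then
$$
M=aC\times\s^i(b_1)\times\s^j(b_2),
$$
where the middle factor is omitted if $i=0$, is a proper biharmonic PMC submanifold of the unit sphere. It has dimension $m=d+i+j$ and mean curvature $|H|=1-2k/m$, and it is not standard. Its codimension is two if $i=0$ and three otherwise.
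\end{proposition}

\begin{proof}
By \eqref{eq:entries}, $k+k'=m$. Let $z_1$ and $z_2$ be the position vectors of the two round factors, and define
$$
u=\sqrt2\,(ac_1y_1,\,z_1,\,0),\qquad v=\sqrt2\,(ac_2y_2,\,0,\,z_2).
$$
The definitions of $k$ and $k'$ give
$$
a^2c_1^2+b_1^2=a^2c_2^2+b_2^2=\tfrac12 .
$$
Hence $u$ and $v$ are orthonormal, and the position vector $\varphi=(u+v)/\sqrt2$ of $M$ has unit length. Both $u$ and $v$ are normal to $M$ in Euclidean space, and their derivatives are tangent to $M$. So $\xi=(u-v)/\sqrt2$ is a parallel unit normal field of $M$ in the sphere.

On the Riemannian product $M$ we have
$$
\Delta u=-2ku,\qquad \Delta v=-2k'v,
$$
because $\mu_1/a^2=2k$ and $\mu_2/a^2=j/b_2^2=2k'$, and because $i/b_1^2=2k$ when $i>0$. It follows that $\Delta\varphi=-m\varphi+(k'-k)\xi$. Thus $mH=(k'-k)\xi$, where $k'>k$ by \eqref{eq:balance}. Therefore $M$ is PMC with $|H|=1-2k/m>0$. It satisfies \eqref{eq:eigen}, so it is biharmonic.

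The component of $\xi$ in the first factor is
$$
a(c_1y_1-c_2y_2)=a\big((c_1^2-c_2^2)\,y\pm2c_1c_2\,\nu\big),
$$
and $c_1c_2\ne0$ because $t\ne0$. Hence $A_\xi$ has $\ell\ge3$ distinct eigenvalues on that factor. In particular $A_\xi^2\ne I$, and $M$ is not standard.
\end{proof}

For Cartan's family, equation \eqref{eq:balance} can be solved explicitly.

\begin{theorem}\label{th:examples}
For all integers $r\ge2$ and $m\ge3r+4$ there is a compact embedded proper biharmonic PMC submanifold $M^m$ of a sphere, with
$$
r<k<r+1,\qquad (m-2k)(k-r)=k .
$$
It is not standard. Its codimension is two if $r=2$ and three if $r>2$.
\end{theorem}

\begin{proof}
The polynomial $(m-2k)(k-r)-k$ takes the value $-r<0$ at $k=r$, and the value $m-3r-3>0$ at $k=r+1$. Let $k\in(r,r+1)$ be its root, and put
$$
\rho=1+\frac1{k-r}=\frac{m-k}k .
$$
Since $\rho>2$, we can choose a member $C^3\subset\s^4$ of Cartan's family with
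$$
t^2=2\rho+\frac2\rho-5>0 .
$$
By \eqref{eq:cartan}, $\trace G=t^2+9$ and $\det G=2(t^2+9)$. It follows that
$$
\mu_1=2+\frac2\rho,\qquad \mu_2=2+2\rho,\qquad \frac{\mu_2}{\mu_1}=\rho .
$$
The first equation in \eqref{eq:entries} now gives
$$
\mu_1c_1^2=\frac{\mu_1(\mu_2-3)}{\mu_2-\mu_1}=\frac{2\rho-1}{\rho-1}=2+k-r .
$$
Take $i=r-2$ and $j=m-r-1$. Then $i+\mu_1c_1^2=k$ and $j+\mu_2c_2^2=m-k$. So \eqref{eq:balance} holds, and Proposition~\ref{prop:construction} applies.
\end{proof}

\begin{remark}
For $r=2$, solving the quadratic equation gives \eqref{eq:Hm}. The first example is
$$
\sqrt{8/15}\;C^3\times\s^7\big(\sqrt{7/15}\,\big)\subset\s^{12},\qquad t^2=\tfrac53,\qquad |H|=\tfrac12 .
$$
For $m\ge11$ the number $(m-1)(m-9)=(m-5)^2-16$ is not a square, so $|H|$ is irrational.

For fixed $r$ we have $k-r=k/(m-2k)\to0$ as $m\to\infty$. Thus the bound $k\le2$ in Theorem~\ref{th:gap} cannot be replaced by $k\le2+\varepsilon$ for any $\varepsilon>0$. As $r$ and $m$ both vary, the mean curvatures of the examples form a dense subset of $[1/3,1]$.
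\end{remark}

The construction works for every isoparametric family with $\ell\ge3$, including the inhomogeneous ones of \cite{FKM}.

\begin{theorem}\label{th:families}
Consider an isoparametric family of $d$-dimensional hypersurfaces in $\s^{d+1}$ with $\ell\ge3$, and let $j>(\ell-1)d$ be an integer. Then there are a member $C$ of the family and a number $a\in(0,1)$ such that
$$
aC\times\s^j\big(\sqrt{1-a^2}\,\big)\subset\s^{d+j+2}
$$
is proper biharmonic, PMC and not standard.
\end{theorem}

\begin{proof}
For $i=0$, condition \eqref{eq:balance} reads $j=\mu_2(c_1^2-c_2^2)$. By \eqref{eq:entries} this is the equation $j=J(\theta)$, where
$$
J(\theta)=\frac{\mu_2\,(s-d)}{\mu_2-\mu_1}
$$
is continuous on $(0,\pi/\ell)$. At the minimal member of the family, $\mu_1=d$ and $\mu_2=s$, so $J=s=(\ell-1)d<j$. On the other hand, $J\ge s-d\to\infty$ as $\theta\to0$. Hence $J(\theta)=j$ for some non-minimal member, and Proposition~\ref{prop:construction} applies.
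\end{proof}

\begin{remark}
The examples satisfy \eqref{eq:traces} and \eqref{eq:simons}, and $\nabla P$ is totally symmetric on them. These are the only facts used in Section~3 to exclude non-integer values of $k$. A proof of the conjecture of \cite{BMO1} for hypersurfaces with $k>2$ must therefore use some further property of codimension one.

In arbitrary codimension, Corollary~\ref{cor:low} and Theorem~\ref{th:examples} decide whether non-standard compact PMC examples exist in every dimension except five of them. This leaves the following question.

\subsection*{Open problem}
\emph{Is every compact proper biharmonic PMC submanifold of dimension $5\le m\le9$ in a sphere standard?}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMOS} \c S.~Andronic, S.~Montaldo, C.~Oniciuc, A.~Sanna, \emph{Biharmonic surfaces with flat normal bundle in the four-dimensional sphere}, arXiv:2611.08066.

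\bibitem{AN} \c S.~Andronic, S.~Nistor, \emph{Gap results for biharmonic submanifolds in spheres}, arXiv:2403.10155.

\bibitem{BMO1} A.~Balmu\c s, S.~Montaldo, C.~Oniciuc, \emph{Classification results for biharmonic submanifolds in spheres}, Israel J. Math. 168 (2008), 201--220.

\bibitem{BMO2} A.~Balmu\c s, S.~Montaldo, C.~Oniciuc, \emph{Biharmonic hypersurfaces in $4$-dimensional space forms}, Math. Nachr. 283 (2010), 1696--1705.

\bibitem{BMO3} A.~Balmu\c s, S.~Montaldo, C.~Oniciuc, \emph{Biharmonic PNMC submanifolds in spheres}, Ark. Mat. 51 (2013), 197--221.

\bibitem{BO} A.~Balmu\c s, C.~Oniciuc, \emph{Biharmonic submanifolds with parallel mean curvature vector field in spheres}, J. Math. Anal. Appl. 386 (2012), 619--630.

\bibitem{CMO} R.~Caddeo, S.~Montaldo, C.~Oniciuc, \emph{Biharmonic submanifolds in spheres}, Israel J. Math. 130 (2002), 109--123.

\bibitem{Car} \'E.~Cartan, \emph{Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques}, Math. Z. 45 (1939), 335--367.

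\bibitem{Chen} B.-Y.~Chen, \emph{Total Mean Curvature and Submanifolds of Finite Type}, World Scientific, 1984.

\bibitem{JHC} J.-H.~Chen, \emph{Compact $2$-harmonic hypersurfaces in $S^{n+1}(1)$}, Acta Math. Sinica 36 (1993).

\bibitem{FKM} D.~Ferus, H.~Karcher, H.~F.~M\"unzner, \emph{Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math. Z. 177 (1981), 479--502.

\bibitem{FHY1} Y.~Fu, M.-C.~Hong, D.~Yang, \emph{Biharmonic hypersurfaces in space forms}, arXiv:2610.04165.

\bibitem{FHY2} Y.~Fu, M.-C.~Hong, D.~Yang, \emph{Biharmonic submanifolds in nonpositive space forms}, arXiv:2611.04159.

\bibitem{GLV} Z.~Guan, H.~Li, L.~Vrancken, \emph{Four dimensional biharmonic hypersurfaces in nonzero space forms have constant mean curvature}, J. Geom. Phys. 160 (2021), 103984.

\bibitem{IIU} T.~Ichiyama, J.~Inoguchi, H.~Urakawa, \emph{Bi-harmonic maps and bi-Yang--Mills fields}, Note Mat. 28, suppl.~1 (2009), 233--275.

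\bibitem{Mun} H.~F.~M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren}, Math. Ann. 251 (1980), 57--71.

\bibitem{Nis} S.~Nistor, \emph{A new gap for CMC biharmonic hypersurfaces in Euclidean spheres}, J. Math. Anal. Appl. 523 (2023), 127030.

\bibitem{Ohno} S.~Ohno, \emph{Biharmonic orbits of isotropy representations of symmetric spaces}, Kodai Math. J. 42 (2019).

\bibitem{Oni} C.~Oniciuc, \emph{Biharmonic maps between Riemannian manifolds}, An. \c Stiin\c t. Univ. Al. I. Cuza Ia\c si Mat. 48 (2002), 237--248.

\bibitem{PT} C.-K.~Peng, C.-L.~Terng, \emph{Minimal hypersurfaces of spheres with constant scalar curvature}, in: Seminar on Minimal Submanifolds, Ann. of Math. Stud. 103, Princeton Univ. Press, 1983, 177--198.

\bibitem{Tak} T.~Takahashi, \emph{Minimal immersions of Riemannian manifolds}, J. Math. Soc. Japan 18 (1966), 380--385.

\end{thebibliography}

\end{document}
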